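\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\Reg}{{\rm Reg}}
\newcommand{\Deg}{{\rm Deg}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A short proof of polynomial decay of correlations]{A short proof of polynomial decay of correlations\\ for nonpositively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lima, Matheus and Melbourne obtained a polynomial mixing rate for the geodesic flow of certain surfaces whose curvature is negative away from one closed geodesic. We give a short, self-contained proof of their theorem by averaging along stable curves. The proof covers all H\"older observables and reduces the loss in the rate to a power of the logarithm.
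\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper gives a direct proof of the main theorem of Lima, Matheus and Melbourne \cite{LMM}, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Fix a real number $r\geq4$ and put $a=\frac{r+2}{r-2}$. Let $S$ be a closed connected surface with a $C^4$ Riemannian metric, made up of the surface of revolution with profile $1+|s|^r$, $|s|\le1$, and two negatively curved surfaces attached along its boundary circles. Let $g_t$ be the geodesic flow on $M=T^1S$ and $\mu$ the normalized Riemannian volume on $M$. For any H\"older observables $\phi,\psi:M\to\R$ there is a constant $C(\phi,\psi)$ such that
\[
\left|\int_M\phi\cdot(\psi\circ g_t)\,d\mu-\int_M\phi\,d\mu\int_M\psi\,d\mu\right|
\le C(\phi,\psi)\,\frac{(\log t)^{2a+1}}{t^{a}}\quad\text{for all }t\ge2.
\]
\end{theorem}

The proof uses only that the curvature is negative off the closed geodesic $\gamma=\{s=0\}$, and that $S$ has the stated profile in some neighborhood of $\gamma$.

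\begin{remark}
The bound in \cite[Theorem~1.1]{LMM} is $O(t^{-(a-\epsilon)})$ with $\epsilon>0$ arbitrarily small. It is proved there for observables that are H\"older together with sufficiently many of their derivatives along the flow \cite[Section~7]{LMM}, under the same $C^4$ assumption \cite[Remark~1.5 and Appendix~A]{LMM}. Since correlations are bounded for $t\le2$, Theorem~\ref{thm:main} contains that result. We do not reach the rate $t^{-a}$ conjectured in \cite[Remark~1.3]{LMM}, and we do not treat the limit laws or the Poincar\'e maps studied in that paper.
\end{remark}

The ergodic theory of geodesic flows in variable curvature rests on the argument of Hopf \cite{Hopf39}: a function that is constant along both stable and unstable curves is constant. For negatively curved surfaces, Chernov \cite{Ch98} obtained a stretched exponential mixing rate by Markov approximations, and Liverani \cite{Liv98} simplified and extended his method using random perturbations. Exponential mixing is due to Dolgopyat \cite{Dol} and, for all contact Anosov flows, to Liverani \cite{Liv04}. For nonpositively curved surfaces of higher genus, Pesin \cite{Pes} proved ergodicity on the regular set; see the recent preprint \cite{RRW} for ergodicity on the whole unit tangent bundle. Rates of mixing in the presence of a flat geodesic were first obtained in \cite{LMM}.

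To our knowledge, the proof in \cite{LMM} is the only one available, and the sequel \cite{LMM25} on flat cylinders follows the same route. A Poincar\'e section is constructed and perturbed to remove triple intersections of singularity curves. Its return map is shown to satisfy the Chernov axioms \cite{Ch99,CZ}, with the help of an extension of the regularity theorems of Gerber and Wilkinson \cite{GW}. This yields a Young tower \cite{Young}, and the theory of B\'alint, Butterley and Melbourne \cite{BBM} then gives the rate for the flow. We use none of these steps, nor ergodicity. Our only inputs are textbook facts from calculus and Riemannian geometry.

Our method is a quantitative form of Hopf's argument. We let $\phi$ evolve under the flow, and at regular intervals we apply an operator $P$ that averages along short stable curves, away from the two orbits tangent to $\gamma$. There are two observations.
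\begin{enumerate}[$\circ$]
\item Applying $P$ hardly changes the correlation with $\psi$ at a much later time, because $\psi\circ g_\tau$ is nearly constant along stable curves when $\tau$ is large.
\item Applying $P$ removes a fixed fraction of the variance, because the evolved observable is nearly constant along unstable curves. If it were nearly constant along stable curves too, it would be nearly constant.
\end{enumerate}
About $\log t$ applications of $P$ therefore suffice. The errors come from orbits that stay near $\gamma$ for a time $L\approx t/(\log t)^2$, and these have measure $O(L^{-a})$.

\begin{remark}\label{rmk:credit}
Several ingredients come from earlier work. Comparing the dynamics with a periodically averaged one is the idea of \cite{Liv98} and of Liverani, Saussol and Vaienti \cite{LSV}, who used it to obtain polynomial rates with a logarithmic loss for intermittent maps. Averages along stable leaves, and the use of Stokes' theorem for the contact form, appear in \cite{Liv04}. Formula \eqref{eq:u} goes back to Hopf \cite{Hopf48}. Proposition~\ref{prop:reg} is the analogue of a classical fact for Anosov flows \cite{HK}, and its proof uses the inequality $|\nabla K|^2\le C|K|$ for the curvature, as does \cite{GW}. The passage time estimate in Lemma~\ref{lem:neck} is a version of the upper bound in \cite[Lemma~4.4]{LMM}; we include its proof.
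\end{remark}

Section~\ref{sec:surfaces} fixes notation. Section~\ref{sec:neck} contains the computations near $\gamma$, which are used in Section~\ref{sec:reg} to show that the invariant directions are $C^{1+\alpha}$ on the regular set. Section~\ref{sec:osc} estimates oscillations along stable and unstable curves, and Section~\ref{sec:P} constructs $P$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Surfaces with nonpositive curvature}\label{sec:surfaces}

We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$, where $C$ depends only on $S$ and on choices that have been fixed, such as exponents and charts. In particular, $C$ never depends on times or on observables. We write $A\approx B$ if $A\ll B\ll A$. The norms of $L^2(\mu)$ and $L^\infty(\mu)$ are $|\cdot|_2$ and $|\cdot|_\infty$. For $J\subset\R$ and $Y\subset M$, put $g_JY=\bigcup_{t\in J}g_tY$.

\subsection{Geodesic flows}

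The facts in this subsection are standard, see e.g.\ \cite[Chapter~1]{Pat}. Let $\pi:M\to S$ be the projection, let $K\le 0$ be the curvature, and put $\kappa=-K\circ\pi$ and $\kappa_t=\kappa\circ g_t$. The function $K$ is $C^2$, and the flow is $C^3$ and preserves $\mu$.

Let $X$ generate the flow, and let $H,V$ be the horizontal and vertical lifts at $v\in M$ of a unit vector perpendicular to $v$. (If $S$ is not orientable then $(H,V)$ is defined up to sign, which is harmless.) The frame $X,H,V$ is orthonormal for the Sasaki metric, and
\[
dg_t\big(y(0)H+y'(0)V\big)=y(t)H+y'(t)V
\]
whenever $y$ solves the {\em Jacobi equation} $y''=\kappa_t(v)y$. The {\em contact form} $\lambda$, given by $\lambda(X)=1$ and $\lambda(H)=\lambda(V)=0$, is flow invariant, and the kernel of $d\lambda$ is $\R X$. The {\em flip} $\iota(v)=-v$ is an isometry of $M$ with $\iota\circ g_t=g_{-t}\circ\iota$.

\medskip\noindent
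{\sc Degenerate and regular sets:} We let $\Deg\subset M$ be the union of the two closed orbits tangent to $\gamma$, and $\Reg=M\setminus\Deg$.

\medskip
The set $\Reg$ is open, invariant and of full measure. It is connected, being the complement of two circles in a connected three-manifold.

\subsection{Stable and unstable directions}

Let $A_t=A_t(v)$ and $B_t=B_t(v)$ solve the Jacobi equation with $(A_0,A_0')=(1,0)$ and $(B_0,B_0')=(0,1)$. They are $C^2$ in $v$. For $t\ge0$ they are nonnegative, nondecreasing and convex, so $t\le B_t\le tB_t'$ and
\begin{equation}\label{eq:tailB}
\int_t^\infty B_\tau^{-2}\,d\tau\le\frac1{B_t'}\int_t^\infty B_\tau'B_\tau^{-2}\,d\tau=\frac1{B_tB_t'}\quad\text{for }t>0.
\end{equation}
Since $AB'-A'B=1$, we have $(A/B)'=-B^{-2}$. Hence
\begin{equation}\label{eq:u}
u:=\lim_{t\to\infty}\frac{A_t}{B_t}=\frac{A_1}{B_1}-\int_1^\infty B_t^{-2}\,dt
\end{equation}
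is a continuous function on $M$. By \eqref{eq:tailB}, the solution
\[
j_t:=A_t-uB_t=B_t\int_t^\infty B_\tau^{-2}\,d\tau
\]
takes values in $(0,1]$ for $t\ge0$. It is convex, and therefore nonincreasing. As $B$ is unbounded, the solutions that are bounded for $t\ge0$ are the multiples of $j$. It follows that $j_{t+\tau}(v)=j_t(v)j_\tau(g_tv)$, and so
\begin{equation}\label{eq:j}
j_t(v)=\exp\Big[-\int_0^tu(g_\tau v)\,d\tau\Big].
\end{equation}
If $u(v)=0$ then $j_t(v)=1$, hence $\kappa_t(v)=0$, for all $t\ge0$. Thus $u>0$ on $\Reg$.

\medskip\noindent
{\sc Stable and unstable directions:} These are the flow invariant line fields $E^s=\R(H-uV)$ and $E^u=\R(H+(u\circ\iota)V)$.

\medskip
They are exchanged by the flip, and $E^s\oplus E^u=\ker\lambda$ on $\Reg$.

\medskip\noindent
{\sc Arcs:} A {\em stable arc} is a $C^1$ path in $\Reg$ tangent to $E^s$, and a {\em weak stable arc} is one tangent to $E^s\oplus\R X$. {\em Unstable} and {\em weak unstable arcs} are defined using $E^u$. For any such arc $W$, we let $|W|$ be the length of its projection to $S$.

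\medskip
Since $u$ is bounded, $|W|$ is comparable to the length of $W$ in $M$. The projections of $X$ and $E^s$ to $S$ are orthogonal, and $dg_t$ multiplies their lengths by $1$ and $j_t$. Hence, for $t\ge0$,
\begin{equation}\label{eq:arcs}
|g_tW|\le|W|\ \text{ if $W$ is weak stable},\qquad
|g_tW|\le|W|\max_Wj_t\ \text{ if $W$ is stable}.
\end{equation}

\section{Dynamics in the neck}\label{sec:neck}

Let $\xi=1+|s|^r$. On the surface of revolution the metric is $d\sigma^2+\xi^2d\theta^2$, where $d\sigma=(1+\xi_s^2)^{1/2}ds$, and $\kappa=\xi_{\sigma\sigma}/\xi$. Subscripts on $\xi$ denote derivatives, and primes denote derivatives in time. A unit vector has coordinates $(s,\theta,\omega)$, where $\omega$ is its angle with $\partial_\theta$. For $|s|<1$ define
\[
\cI=\xi^2\cos^2\omega-1,\qquad k=\xi\sin\omega=\xi\sigma',\qquad\text{so that}\quad k^2+\cI=\xi^2-1.
\]
By the Clairaut relation, $\cI$ is constant along orbits. The geodesic equation $\sigma''=\xi\xi_\sigma(\theta')^2$ gives
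\[
k'=\xi_\sigma,\qquad k''=\kappa k,\qquad (k^2)''=2\xi_\sigma^2+2\kappa k^2\ge0.
\]
As $s\to0$ we have $\xi_\sigma^2\sim r^2|s|^{2r-2}$ and $\kappa(\xi^2-1)\sim2r(r-1)|s|^{2r-2}$. We can therefore fix $\ve_0\in(0,1)$ such that
\begin{equation}\label{eq:eps0}
\xi_\sigma^2\le\kappa(\xi^2-1)\quad\text{for }|s|\le\ve_0.
\end{equation}

\medskip\noindent
{\sc The neck $\cN$:} This is the compact set $\cN=\{|s|\le\ve_0\}\subset M$.

\medskip
If an entire orbit lies in $\cN$, then $k^2$ is convex and bounded on $\R$, hence constant, which forces $\xi_\sigma\equiv0$ and $s\equiv 0$. Thus every orbit in $\Reg$ meets $M\setminus\cN$.

Put $p=\frac r{r-2}$, so that $p>1$ and $2p=a+1$.

\begin{lemma}\label{lem:neck}
If $v\in\partial\cN$, $t>0$ and $g_{[0,t]}v\subset\cN$, then $|\cI(v)|\ll t^{-(a+1)}$ and $j_t(v)\ll t^{-p}$.
\end{lemma}

\begin{proof}
Along the orbit of $v$, consider $R=(k^2+|\cI|)^{1/2}$. It satisfies
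\begin{equation}\label{eq:R}
\xi^2-1\le R^2\le2k^2+\xi^2-1,
\end{equation}
and it is positive, since $k=s=0$ only on $\Deg$.

Let $m\in[0,t]$ minimize $|s|$, and let $s_*,k_*$ be the values of $|s|,|k|$ at time $m$. Since $k^2=\xi^2-1-\cI$ is convex, $|s|$ is monotone on $[0,m]$ and on $[m,t]$. Also $k$ vanishes at most once, being a nonzero solution of the Jacobi equation, and
\[
(s')^2\approx k^2=k_*^2+\xi(s)^2-\xi(s_*)^2\ge k_*^2+|s|^r-s_*^r.
\]
Hence
\[
t\ll\int_{s_*}^\infty(k_*^2+x^r-s_*^r)^{-1/2}\,dx.
\]
Dropping $k_*^2$ and rescaling $x$ gives $t\ll s_*^{1-r/2}$. Using instead $x^r-s_*^r\ge(x-s_*)^r$ and rescaling gives $t\ll k_*^{2/r-1}$. In other words, $s_*^{r/2}\ll t^{-p}$ and $k_*\ll t^{-p}$. By \eqref{eq:R} we get $R(m)\ll t^{-p}$, and the first estimate follows because $|\cI|\le R(m)^2$.

For the second estimate, note that $(k')^2\le\kappa R^2$ by \eqref{eq:eps0} and \eqref{eq:R}. Up to the time $t_1\in[t,\infty]$ at which the orbit leaves $\cN$, we therefore have
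\[
R''=\frac{\kappa k^2}R+\frac{(k')^2|\cI|}{R^3}\le\kappa R.
\]
So $w=jR'-j'R$ is nonincreasing up to time $t_1$, and $w\ge jR'$. If $t_1<\infty$ then $R'(t_1)\ge0$, because $R$ is an increasing function of $|s|$. If $t_1=\infty$ then $\limsup_{\tau\to\infty}R'(\tau)\ge0$, because $R>0$. In both cases $w\ge0$ throughout, which means that $j/R$ is nonincreasing. As $R(0)^2\ge\xi(\ve_0)^2-1$, we conclude that $j_t\le j_m\le R(m)/R(0)\ll t^{-p}$.
\end{proof}

Fix $q\in(1,p)$. The next lemma allows any number of visits to the neck.

\begin{lemma}\label{lem:growth}
If $v\in M\setminus\cN$ and $t>0$, then $B_t(v)\gg t^{1+q}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:neck} there is $\ell_0>0$ such that $j_\ell(w)\le(1+\ell)^{-q}$ whenever $w\in\partial\cN$, $\ell\ge\ell_0$ and $g_{[0,\ell]}w\subset\cN$. Consider the components of $\{\tau\in[0,t]:g_\tau v\in\cN\}$ of length at least $\ell_0$, and call their lengths $\ell_1,\dots,\ell_n$. During the remaining time $\ell=t-\sum_{i=1}^n\ell_i$, the orbit lies in the compact subset $g_{[0,\ell_0]}\big(\overline{M\setminus\cN}\big)$ of $\Reg$, on which $u$ has a minimum $u_1>0$. By \eqref{eq:j},
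\[
j_t\le e^{-u_1\ell}\prod_{i=1}^n(1+\ell_i)^{-q}\ll(1+t)^{-q}.
\]
By convexity, $B'_{2t}\le B_{3t}/t$ and $-j'_{2t}\le j_t/t$. Hence $1=j_{2t}B'_{2t}-j'_{2t}B_{2t}\le2j_tB_{3t}/t$, and the result follows.
\end{proof}

\section{Regularity of the stable and unstable directions}\label{sec:reg}

From now on we fix $\alpha$ with $0<\alpha<\frac{q-1}{q+4}$, so small that the observables in Theorem~\ref{thm:main} are $\alpha$-H\"older.

\begin{proposition}\label{prop:reg}
The line fields $E^s$ and $E^u$ are locally $C^{1+\alpha}$ on $\Reg$.
\end{proposition}

\begin{proof}
By the flip, it is enough to treat $E^s$. Since $E^s$ is invariant under a $C^3$ flow and every regular orbit meets $M\setminus\cN$, it suffices to show that $u$ is $C^{1+\alpha}$ on each small coordinate ball in $M\setminus\cN$. We do so by differentiating \eqref{eq:u} under the integral. Below, $\partial$ and $\partial^2$ stand for any first and second order coordinate derivatives on the ball, $t\ge1$, and $0\le\tau\le t$.

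We start with three elementary inequalities. First, Taylor's formula in the direction of $\nabla K$ gives $0\ge K+\ell|\nabla K|-C\ell^2$ for all $\ell\ge0$, and so
\begin{equation}\label{eq:gradK}
|\nabla K|\ll|K|^{1/2}.
\end{equation}
Second, integrating $(B/B')'=1-\kappa(B/B')^2$ gives $\int_0^t\kappa(B/B')^2\le t$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\int_0^t\kappa_\tau^{1/2}\,\frac{B_\tau}{B_\tau'}\,d\tau\le t.
\end{equation}
Third, if $y''=\kappa y+h$ and $y(0)=y'(0)=0$, then $(y/B)'(\tau)=B_\tau^{-2}\int_0^\tau Bh$. By Fubini's theorem and \eqref{eq:tailB},
\begin{equation}\label{eq:voc}
|y(\tau)|\le B_\tau\int_0^t\frac{|h|}{B'}.
\end{equation}

Since $j\le1$ we have $A_\tau\le1+uB_\tau$, so $A_\tau\ll B_t$ and $A_\tau\ll tB'_\tau$. Integrating the Jacobi equation gives $A'_\tau,B'_\tau\ll tB_t$, so $\|dg_\tau\|\ll tB_t$. Write $\partial=\beta_0X+\beta_1H+\beta_2V$, with $C^1$ coefficients. As $V\kappa=0$,
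\begin{equation}\label{eq:dkappa}
\partial\kappa_\tau=\beta_0\,(X\kappa)\circ g_\tau+(\beta_1A_\tau+\beta_2B_\tau)\,(H\kappa)\circ g_\tau.
\end{equation}
By \eqref{eq:gradK}, $|\partial\kappa_\tau|\ll\kappa_\tau^{1/2}B_t$. Apply \eqref{eq:voc} to $y=\partial B$, $h=B\,\partial\kappa$, using \eqref{eq:CS}, and then to $y=\partial A$, $h=A\,\partial\kappa$. This gives
\[
|\partial B_\tau|\ll tB_tB_\tau,\qquad|\partial A_\tau|\ll t^2B_t^2.
\]
Differentiating \eqref{eq:dkappa} now yields $|\partial^2\kappa_\tau|\ll t^2B_t^2$. So \eqref{eq:voc} applies to $y=\partial^2B$ with
\[
|h(\tau)|\ll|\partial\kappa_\tau||\partial B_\tau|+|\partial^2\kappa_\tau|B_\tau\ll t^2B_t^2B_\tau\le t^3B_t^2B_\tau',
\]
and gives $|\partial^2B_t|\ll t^4B_t^3$. Together with Lemma~\ref{lem:growth}, these bounds show that
\[
|\partial(B_t^{-2})|\ll tB_t^{-1}\ll t^{-q},\qquad|\partial^2(B_t^{-2})|\ll t^4.
\]
Hence the $\alpha$-H\"older norm of $\partial(B_t^{-2})$ is $O(t^{-q(1-\alpha)+4\alpha})$. By the choice of $\alpha$ this is integrable on $[1,\infty)$, and the proposition follows from \eqref{eq:u}.
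\end{proof}

\section{Oscillation along stable and unstable arcs}\label{sec:osc}

Put $\delta=\ve_0/3$, and let $f:M\to\R$ be continuous.

\medskip\noindent
{\sc Oscillation:} For $v\in\Reg$, let $\osc^sf(v)$ be the supremum of $|f(v)-f(w)|$ over all $w$ joined to $v$ by a stable arc $W$ with $|W|<\delta$.

\medskip\noindent
{\sc Leafwise H\"older norm:} Let $\|f\|_s=|f|_\infty+\sup|f(v)-f(w)|/|W|^\alpha$, where $W$ runs over the nonconstant weak stable arcs and $v,w$ are the endpoints of $W$.

\medskip
We define $\osc^uf$ and $\|f\|_u$ in the same way, using unstable and weak unstable arcs. The oscillations are lower semicontinuous, hence measurable. Both norms are finite when $f$ is $\alpha$-H\"older, and by \eqref{eq:arcs} and the flip,
\begin{equation}\label{eq:norms}
\|f\circ g_t\|_s\le\|f\|_s,\qquad\|f\circ g_{-t}\|_u\le\|f\|_u\qquad\text{for }t\ge0.
\end{equation}

\subsection{Long stays in the neck}

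For integers $n\ge1$, define
\[
\cD_n=\{v:g_{[0,n]}v\subset\cN\},\qquad\cE_n=\cD_n\setminus g_1\cD_{n+1}.
\]
So $\cE_n$ consists of the vectors that entered $\cN$ during the last unit of time and will stay for at least $n$ more. A function with small unstable oscillation cannot concentrate on this set:

\begin{lemma}\label{lem:strip}
There is $C_0>0$ such that for all $n\ge1$ and all continuous $h:M\to[0,\infty)$,
\[
\int_{\cE_n}h\,d\mu\le C_0\,n^{-(a+1)}\int_M(h+\osc^uh)\,d\mu.
\]
Moreover, $\mu(\cD_n)\ll n^{-a}$.
\end{lemma}

\begin{proof}
The set $\cE_n$ lies in the compact set $Z_n=g_{[0,1]}(\partial\cN\cap\cD_n)\subset\Reg$, on which $|\cI|\ll n^{-(a+1)}$ by Lemma~\ref{lem:neck}. The sets $Z_n$ decrease to $Z=g_{[0,1]}(\partial\cN\cap\bigcap_n\cD_n)$.

Let $v\in Z$. We claim that $d\cI_v$ does not vanish on $E^u$. The forward orbit of $v$ stays in $\cN$, so $d\cI_v=d\cI_{g_tv}\circ dg_t$ for all $t\ge0$. Since $j_t(v)\to0$ by Lemma~\ref{lem:neck}, $d\cI_v$ vanishes on $E^s$. It also vanishes on $X$. On the other hand, $\cI(v)=0$ and $v\notin\Deg$ imply that $s\ne0$, so $\partial_s\cI=2\xi_s/\xi\neq0$ at $v$. The claim follows.

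By Proposition~\ref{prop:reg}, a small neighborhood of $v$ has $C^1$ coordinates $(x,\zeta)\in(0,1)\times(0,1)^2$ in which $\mu$ is comparable to Lebesgue measure, the lines $\{\zeta={\rm const}\}$ are unstable arcs with $|W|<\delta$, and $|\partial_x\cI|\gg1$. Each line meets $Z_n$ in a set of length $O(n^{-(a+1)})$, and
\[
\sup_xh(x,\zeta)\le\int_0^1(h+\osc^uh)(x,\zeta)\,dx.
\]
Integrating over $\zeta$ gives the required bound for the part of $\cE_n$ in this neighborhood. Finitely many such neighborhoods cover $Z$, and hence cover $Z_n$ for all large $n$. The remaining values of $n$ are handled by increasing $C_0$.

Taking $h=1$ gives $\mu(\cD_n)-\mu(\cD_{n+1})=\mu(\cE_n)\ll n^{-(a+1)}$. Also $\mu(\cD_{2n})=\mu(g_n\cD_{2n})\to0$, because the sets $g_n\cD_{2n}$ decrease to $\Deg$. Summing, we obtain $\mu(\cD_n)\ll n^{-a}$.
\end{proof}

\subsection{Decay of oscillations}

\begin{lemma}\label{lem:osc}
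There is $c_1>0$ such that for all integers $L,N\ge1$, all $t\ge NL$ and all continuous $f$ with $|f|_\infty\le1$,
\begin{align*}
\int_M\osc^s(f\circ g_t)\,d\mu&\ll L^{-a}+e^{-c_1N}\|f\|_s,\\
\int_M\osc^u(f\circ g_{-t})\,d\mu&\ll L^{-a}+e^{-c_1N}\|f\|_u.
\end{align*}
\end{lemma}

\begin{proof}
By the flip, it is enough to prove the first estimate. Call $v$ {\em bad} if $g_{iL}v\in\cD_L$ for at least half of the indices $0\le i<N$. By Markov's inequality and the invariance of $\mu$, the bad vectors have measure at most $2\mu(\cD_L)\ll L^{-a}$. On them we bound the oscillation by $2$.

Suppose that $v$ is not bad, and let $w$ lie on a stable arc $W\ni v$ with $|W|<\delta$. At least $N/2$ of the intervals $[iL,(i+1)L]$, $0\le i<N$, contain a time $\tau$ with $g_\tau v\notin\cN$, and hence with $d(\pi g_\tau v,\gamma)\ge3\delta$. By \eqref{eq:arcs}, $d(\pi g_{\tau'}w,\gamma)\ge\delta$ whenever $|\tau'-\tau|\le\delta$. Let $u_0>0$ be the minimum of $u$ over the vectors based at distance at least $\delta$ from $\gamma$. Each of these intervals contributes at least $u_0\delta$ to the integral in \eqref{eq:j}, so $j_t(w)\le e^{-u_0\delta N/2}$. Thus $|g_tW|\le e^{-u_0\delta N/2}$, and $\osc^s(f\circ g_t)(v)\le e^{-c_1N}\|f\|_s$ with $c_1=\alpha u_0\delta/2$.
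\end{proof}

\section{The averaging operator $P$}\label{sec:P}

\begin{proposition}\label{prop:P}
For each compact set $Y\subset\Reg$ there are a linear operator $P$ on $C(M)$ and a constant $\Lambda\ge1$ such that the following hold for all $f,G\in C(M)$.
\begin{enumerate}[{\rm (1)}]
\item {\sc Boundedness:} $\int_M Pf\,d\mu=\int_M f\,d\mu$, $|Pf|_\infty\le|f|_\infty$ and $\|Pf\|_u\le\Lambda\|f\|_u$.
\item {\sc Small error:} $\big|\int_M(Pf-f)\,G\,d\mu\big|\le2|f|_\infty\int_M\osc^sG\,d\mu$.
\item {\sc Loss of variance:} There is $m\in\R$ with $|m|\le|f|_\infty$ such that
\[
\int_Y(f-m)^2\,d\mu\ll|f|_2^2-|Pf|_2^2+|\osc^uf|_2^2.
\]
\end{enumerate}
\end{proposition}

We first prove this with $Y$ replaced by a small neighborhood $U$ of a given vector $v_0\in\Reg$, and then combine finitely many of the resulting operators.

\subsection{Local coordinates}

Near $v_0$, choose $C^{1+\alpha}$ vector fields spanning $E^s$ and $E^u$, with local flows $h^s$ and $h^u$. The maps
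\[
(x,y,z)\mapsto g_zh^s_yh^u_xv_0\qquad\text{and}\qquad(x,y,z)\mapsto g_zh^u_xh^s_yv_0
\]
are $C^{1+\alpha}$, and have the same invertible derivative at the origin. Take the functions $x,z$ from the local inverse of the first map, and the function $y$ from that of the second. Then $(x,y,z)$ is a $C^{1+\alpha}$ chart centered at $v_0$. Since $E^s$ and $E^u$ are flow invariant, in this chart
\[
X=\partial_z,\qquad E^s=\R\partial_y,\qquad E^u\oplus\R X=\ker dy,
\]
and the $x$-axis is an unstable arc. Also $d\mu=\rho\,dx\,dy\,dz$, where $\rho$ is positive and $\alpha$-H\"older.

The contact form is flow invariant and vanishes on $E^s\oplus E^u$, so $\lambda=dz-\beta(x,y)\,dx$ with $\beta$ continuous and $\beta(x,0)=0$. Put $\Delta(x,y)=\int_0^x\beta(\tilde x,y)\,d\tilde x$. Then the curves
\begin{equation}\label{eq:ucurves}
x\mapsto(x,\,y,\,{\rm const}+\Delta(x,y))
\end{equation}
are unstable arcs. Stokes' theorem for the rectangle $[0,x]\times[0,y]\times\{0\}$, which is a $C^1$ surface in $M$, gives
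\[
\Delta(x,y)=\int_0^x\!\!\int_0^yd\lambda(\partial_x,\partial_y).
\]
The integrand is continuous, and it never vanishes because $\ker d\lambda=\R\partial_z$. Fix a cube $Q=[-4\eta,4\eta]^3$ in the chart, so small that $|W|<\delta$ for every segment $W\subset Q$ parallel to the $y$-axis and every arc $W\subset Q$ of the form \eqref{eq:ucurves}. On $Q$ we have
\begin{equation}\label{eq:twist}
\big|\partial_y\big(\Delta(x',y)-\Delta(x,y)\big)\big|\approx|x'-x|.
\end{equation}

\subsection{The local operator}

Choose a smooth function $b\ge0$ with $\int b=1$, supported in $(-4\eta,4\eta)$ and positive on $[-3\eta,3\eta]$. On $Q$, put
\[
\bar f(x,z)=\int b(y)f(x,y,z)\,dy,\qquad\chi=c_0\,b(x)b(y)b(z)/\rho,
\]
where $c_0>0$ is so small that $\chi\le1$. Extend $\chi$ by zero to $M$.

\medskip\noindent
{\sc Local operator $P_0$:} Define $P_0f=f+\chi\cdot(\bar f-f)$.

\begin{lemma}\label{lem:local}
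The operator $P_0$ satisfies {\rm(1)} and {\rm(2)} of Proposition~\ref{prop:P}, and
\begin{equation}\label{eq:energy}
\int_M\chi\,(f-\bar f)^2\,d\mu\le|f|_2^2-|P_0f|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Integrating first in $y$, we see that
\begin{equation}\label{eq:orth}
\int_M\chi\,(\bar f-f)\,\bar G\,d\mu=0\quad\text{for all }G\in C(M).
\end{equation}
With $G=1$, this shows that $P_0$ preserves integrals. It also gives (2), since $|G-\bar G|\le\osc^sG$ on $Q$. With $G=f$ it gives $|f|_2^2-|P_0f|_2^2=\int(2\chi-\chi^2)(f-\bar f)^2\,d\mu$, which implies \eqref{eq:energy}. Each value of $P_0f$ is an average of values of $f$, so $|P_0f|_\infty\le|f|_\infty$.

It remains to bound $\|P_0f\|_u$. Segments of $Q$ that lie in a plane $\{y={\rm const}\}$ are weak unstable arcs. Hence $f$ is $\alpha$-H\"older in $(x,z)$ with norm $O(\|f\|_u)$, uniformly in $y$. The same is then true of $\bar f$ and of $\chi(\bar f-f)$. A weak unstable arc that meets the support of $\chi$ and is shorter than a fixed constant stays in $Q$, and so lies in one such plane. On longer arcs the bound $|\chi(\bar f-f)|\le2|f|_\infty$ suffices. Thus $\|P_0f\|_u\ll\|f\|_u$.
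\end{proof}

The next lemma is our quantitative version of Hopf's argument.

\begin{lemma}\label{lem:hopf}
There is a connected open neighborhood $U$ of $v_0$ such that $P_0$ satisfies {\rm(3)} of Proposition~\ref{prop:P} with $U$ in place of $Y$.
\end{lemma}

\begin{proof}
Let $D=|f|_2^2-|P_0f|_2^2+|\osc^uf|_2^2$ and $Q'=[-3\eta,3\eta]^3$. Since $\chi\gg1$ on $Q'$, it follows from \eqref{eq:energy} that $\int_{Q'}(f-\bar f)^2\,d\mu\ll D$.

Choose $\eta_1\in(0,\eta]$ such that $|\Delta(x,y)|\le\eta$ for $|x|\le3\eta$ and $|y|\le\eta_1$. Let $J=(-\eta_2,\eta_2)$, with $\eta_2\in(0,\eta_1]$ to be chosen, and let $J'=[2\eta,3\eta]$. For $x,z\in J$, $x'\in J'$ and $|y|\le\eta_1$, put
\[
z'=z+\Delta(x',y)-\Delta(x,y).
\]
By \eqref{eq:twist} we have $|\partial z'/\partial y|\approx1$, with constants independent of $\eta_2$, and $z'=z$ when $y=0$. So we can fix $\eta_2$ such that the range of $y\mapsto z'$ contains $J$ for all $x,z,x'$.

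The points $v=(x,y,z)$ and $v'=(x',y,z')$ are joined in $Q'$ by an arc of the form \eqref{eq:ucurves}. Hence
\[
|\bar f(x,z)-\bar f(x',z')|\le|f-\bar f|(v)+\osc^uf(v)+|f-\bar f|(v').
\]
Square this and integrate over $x,z,x',y$. The right side contributes $O(D)$; for its last term, note that $z\mapsto z'$ is a translation. On the left side, change variables from $y$ to $z'$. We obtain
\[
\int_{J'\times J}\int_{J\times J}|\bar f(x,z)-\bar f(x',z')|^2\,dx\,dz\,dx'\,dz'\ll D.
\]
Therefore some value $m=\bar f(x',z')$ satisfies $\int_{J\times J}(\bar f-m)^2\,dx\,dz\ll D$. Taking $U=J^3\subset Q'$, we get $\int_U(f-m)^2\,d\mu\ll D$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:P}}

Since $\Reg$ is connected, we can cover $Y$ by finitely many neighborhoods $U_1,\dots,U_\ell$ from Lemma~\ref{lem:hopf} whose union is connected. Let $P_1,\dots,P_\ell$ be the corresponding local operators, and put $P=\frac1\ell\sum_iP_i$. Parts (1) and (2) follow from Lemma~\ref{lem:local}.

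Let $D=|f|_2^2-|Pf|_2^2+|\osc^uf|_2^2$. By convexity,
\[
|f|_2^2-|Pf|_2^2\ge\frac1\ell\sum_i\big(|f|_2^2-|P_if|_2^2\big),
\]
and every summand is nonnegative by \eqref{eq:energy}. So Lemma~\ref{lem:hopf} gives numbers $m_i$ with $|m_i|\le|f|_\infty$ and $\int_{U_i}(f-m_i)^2\,d\mu\ll D$. If $U_i$ meets $U_{i'}$, then integrating over the open set $U_i\cap U_{i'}$ gives $(m_i-m_{i'})^2\ll D$. By connectedness, $(m_i-m_1)^2\ll D$ for all $i$. Hence (3) holds with $m=m_1$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

With $C_0$ as in Lemma~\ref{lem:strip}, fix $n_0$ such that $C_0\sum_{n\ge n_0}n^{-(a+1)}\le\frac12$. The set $g_{n_0}\cD_{n_0}$ is a neighborhood of $\Deg$, so the closure $Y$ of its complement is a compact subset of $\Reg$. Fix $P$ and $\Lambda$ as in Proposition~\ref{prop:P} for this $Y$.

\begin{lemma}\label{lem:step}
There is $c_2\in(0,1)$ with the following property. Let $T\ge1$ be an integer and let $\epsilon\ge T^{-a}$. Suppose that $f\in C(M)$ satisfies $|f|_\infty\le1$, $\int_M f\,d\mu=0$, and $\int_M\osc^u(f\circ g_{-\tau})\,d\mu\le\epsilon$ for all $\tau\ge T$. Then
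\[
|P(f\circ g_{-2T})|_2^2\le(1-c_2)|f|_2^2+O(\epsilon).
\]
\end{lemma}

\begin{proof}
Let $F=f\circ g_{-2T}$, let $m\in[-1,1]$ be given by Proposition~\ref{prop:P}(3) for $F$, and put $h=(F-m)^2\le4$. For $0\le n\le T$ we have
\[
\int_M\osc^u(h\circ g_n)\,d\mu\le4\int_M\osc^u(f\circ g_{-(2T-n)})\,d\mu\le4\epsilon.
\]
Since $g_n\cE_n=g_n\cD_n\setminus g_{n+1}\cD_{n+1}$, the set $M\setminus Y$ is covered by $g_T\cD_T$ and the sets $g_n\cE_n$ with $n_0\le n<T$. Applying Lemma~\ref{lem:strip} to each $h\circ g_n$, we get
\[
\int_{M\setminus Y}h\,d\mu\le4\mu(\cD_T)+\sum_{n_0\le n<T}\int_{\cE_n}h\circ g_n\,d\mu\le\frac12\int_Mh\,d\mu+O(\epsilon).
\]
Now $F$ has mean zero, $|F|_2=|f|_2$ and $|\osc^uF|_2^2\le2\epsilon$. Hence
\[
|f|_2^2\le\int_Mh\,d\mu\ll\int_Yh\,d\mu+\epsilon\ll|f|_2^2-|PF|_2^2+\epsilon,
\]
and the lemma follows by rearranging.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
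We may assume that $t$ is large, that $\phi$ and $\psi$ have mean zero, and that $\|\phi\|_u\le1$ and $\|\psi\|_s\le1$. Define
\[
n=\Big\lceil\frac{a\log t}{c_2}\Big\rceil,\qquad
N=\Big\lceil\frac{n\log\Lambda+a\log t}{c_1}\Big\rceil,\qquad
L=\Big\lfloor\frac t{(4n+2)N}\Big\rfloor,
\]
and put $T=NL$ and $T_*=(2n+1)T$. Then $n\approx\log t$, $L\approx t/(\log t)^2$ and $2T_*\le t$. Moreover, each of $(1-c_2)^n$, $\Lambda^ne^{-c_1N}$ and $T^{-a}$ is at most $L^{-a}$.

Call $f\in C(M)$ {\em $u$-tame} if $|f|_\infty\le1$ and $\|f\|_u\le\Lambda^n$, and define {\em $s$-tame} likewise. By Lemma~\ref{lem:osc}, if $f$ is $u$-tame, $G$ is $s$-tame and $\tau\ge T$, then
\begin{equation}\label{eq:tame}
\int_M\osc^u(f\circ g_{-\tau})\,d\mu\ll L^{-a},\qquad\int_M\osc^s(G\circ g_\tau)\,d\mu\ll L^{-a}.
\end{equation}

\medskip\noindent
{\sc Step 1 (Averaging $\phi$).} Put $f_0=\phi$ and, for $0\le i<n$, put $F_i=f_i\circ g_{-2T}$ and $f_{i+1}=PF_i$. Let $\phi_*=f_n\circ g_{-T}$. By \eqref{eq:norms} and Proposition~\ref{prop:P}(1), all these functions are $u$-tame and have mean zero. By \eqref{eq:tame} and Lemma~\ref{lem:step}, $|f_{i+1}|_2^2\le(1-c_2)|f_i|_2^2+O(L^{-a})$. Hence
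\[
|\phi_*|_2^2\ll(1-c_2)^n+L^{-a}\ll L^{-a}.
\]
Given an $s$-tame $G$, let $I_i=\int_M f_i\cdot(G\circ g_{(2n-2i+1)T})\,d\mu$. For $0\le i<n$, the invariance of $\mu$, Proposition~\ref{prop:P}(2) and \eqref{eq:tame} give
\[
I_{i+1}-I_i=\int_M(PF_i-F_i)\cdot(G\circ g_{(2n-2i-1)T})\,d\mu=O(L^{-a}).
\]
Summing over $i$, we obtain
\begin{equation}\label{eq:phi}
\int_M\phi\cdot(G\circ g_{T_*})\,d\mu=\int_M\phi_*\,G\,d\mu+O(nL^{-a})\quad\text{for all $s$-tame }G.
\end{equation}

\medskip\noindent
{\sc Step 2 (Averaging $\psi$).} Apply Step 1 to $\psi\circ\iota$ and compose the result with $\iota$. This gives a function $\psi_*$ with $|\psi_*|_2^2\ll L^{-a}$ and
\begin{equation}\label{eq:psi}
\int_M\psi\cdot(G\circ g_{-T_*})\,d\mu=\int_M\psi_*\,G\,d\mu+O(nL^{-a})\quad\text{for all $u$-tame }G.
\end{equation}

\medskip\noindent
{\sc Step 3 (Conclusion).} By \eqref{eq:norms}, we may take $G=\psi\circ g_{t-T_*}$ in \eqref{eq:phi} and $G=\phi_*\circ g_{-(t-2T_*)}$ in \eqref{eq:psi}. Using the invariance of $\mu$,
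\begin{align*}
\int_M\phi\cdot(\psi\circ g_t)\,d\mu
&=\int_M(\phi_*\circ g_{-(t-T_*)})\cdot\psi\,d\mu+O(nL^{-a})\\
&=\int_M(\phi_*\circ g_{-(t-2T_*)})\cdot\psi_*\,d\mu+O(nL^{-a}).
\end{align*}
The last integral is at most $|\phi_*|_2|\psi_*|_2\ll L^{-a}$ in absolute value. Since $nL^{-a}\approx(\log t)^{2a+1}t^{-a}$, the theorem is proved.
\end{proof}

\end{document}
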